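# A rigidity theorem for foliated flows, and the nonexistence of Deninger's three-dimensional phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a lamination by Riemann surfaces with an invariant transverse measure $\mu$, and let $\phi=\{\phi^t\}$ be a foliated flow that multiplies $\mu$ by $e^t$. In Deninger's program, such a system should be attached to every global field, and the zeros of the zeta function should form the spectrum of $\phi$ on the first reduced leafwise cohomology. Assume that $\mathcal F$ has finite Euler characteristic, as it does on a compact space, or that $\phi$ is leafwise conformal. For ergodic $\mu$, we prove that $\phi$ has at most two eigenvalues on the first $L^2$ leafwise cohomology. We apply this to compact three-dimensional laminated spaces whose preserved leaves are attracting. There, the expected form of $\bar H^2$ alone forces the cup product on $\bar H^1$ to have rank at most two. Hence the compact laminated phase space with Poincaré duality proposed by Deninger exists neither for $\mathbb Q$ nor for any other number field. The obstruction persists with flat unitary coefficients, and for polarized holomorphic flows on compact Kähler laminations of any dimension. The global fields that have an $L^2$ model of the above kind are exactly the function fields of genus zero or one.

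# Chapter 1. Introduction

## 1.1. Deninger's program

Let $K$ be a global field and $\hat\zeta_K$ its completed zeta function. Deninger proposed to attach to $K$ a three-dimensional space $X$, a foliation $\mathcal F$ of $X$ by oriented surfaces, and a flow $\phi=\{\phi^t\}$ taking leaves to leaves [Den98, Den01, Den08]. Finite places should correspond to closed orbits. Archimedean places should correspond to fixed points, where the direction normal to the leaves is contracted by $e^{-t}$ or $e^{-2t}$. The flow should be transverse to all leaves without fixed points.

The explicit formula of $K$ would then be a Lefschetz trace formula on the reduced leafwise cohomology $\bar H^\bullet(\mathcal F)$. Let $\Theta$ be the infinitesimal generator of $\phi^{t*}$ on this cohomology, with complex coefficients. The following properties are expected; for number fields, see [Den22, 2.3, 2.4 and 2.6].

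- **(A)** The eigenvalues of $\Theta$ on the dual of $\bar H^2(\mathcal F)$ are the poles of $\hat\zeta_K$ on the line $\Re s=1$, and the eigenspaces are lines. For a number field, one expects more precisely that $\bar H^2(\mathcal F)\cong\mathbb C$ with $\Theta=1$.
- **(B)** For every zero $\rho$ of $\hat\zeta_K$, the generalized $\rho$-eigenspace of $\Theta$ in $\bar H^1(\mathcal F)$ has dimension $\operatorname{ord}_\rho\hat\zeta_K$.
- **(C)** If $\tau$ is the eigenfunctional of (A) with eigenvalue $1$, then $\tau(a\cup b)$ pairs the generalized eigenspaces of $\rho$ and $1-\rho$ perfectly.

Property (C) is Poincaré duality, and it would explain the functional equation. The Riemann hypothesis would follow if, in addition, a Hodge star operator commuted with $\Theta$, for instance if $\phi$ were leafwise conformal. The dictionary also matches $-\log|d_K|$ with Connes' Euler characteristic of $\mathcal F$ [Den01, (20)], which should therefore be finite.

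As candidates for $X$, Deninger proposed compact laminated spaces, which are locally the product of $\mathbb R^3$ and a totally disconnected space [Den01, Section 5]. Leichtnam developed this proposal into lists of axioms [Lei08, Lei14]. Whether such spaces exist was left open.

## 1.2. Known cases

On closed manifolds, the trace formula was proved in [ÁLK02] for flows transverse to the leaves. Álvarez López, Kordyukov and Leichtnam extended it to flows with preserved leaves [ÁLKL24], and determinant formulas were obtained in [ÁLKM24]. On a manifold, $\bar H^1(\mathcal F)$ can have infinite dimension even when the leaves are dense. However, a transverse flow on a manifold preserves the natural transverse measure, whereas (A) asks for the factor $e^t$. Accordingly, [ÁLKL24, Section 1.1] points to more general, possibly singular, foliated spaces as the setting for arithmetic applications.

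On laminated spaces the factor $e^t$ does occur. Deninger constructed a model for elliptic curves over finite fields [Den02]. Leichtnam proved a trace formula for a class of spaces patterned on it, and noted that no example of genus at least two was known [Lei07].

Two obstructions have been recorded. First, the Hurwitz formula prevents lifting the Frobenius map of a curve of genus at least two [Lei07]. This blocks one construction but not others. Second, Deninger showed that no theory with real coefficients can be functorial for all Galois extensions [Den22]. That argument uses Artin $L$-functions with root number $-1$ and says nothing about $\mathbb Q$ by itself. As a remedy, he suggested twisting the leafwise cohomology.

## 1.3. General case

We show that a large first cohomology is incompatible with the factor $e^t$. The proof uses neither closed orbits nor a trace formula.

### 1.3.1. Ingredients of the rigidity theorem

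Let $(X,\mathcal F,\mu)$ be a *measured lamination*: a standard Borel space partitioned into Riemann surfaces, with a $\sigma$-finite invariant transverse measure (Section 2.1). No topology on $X$ is required, so singular and noncompact spaces are allowed. Let $E$ be a leafwise flat unitary vector bundle of rank $r$.

Let $H^0$ be the algebra of bounded Borel functions that are constant on the leaves, modulo null sets. The reduced $L^2$ cohomology $\bar H^1_{(2)}(E)$ is isomorphic to the space $\mathcal H^1(E)$ of $E$-valued leafwise harmonic $1$-forms that are square integrable on $X$. These forms need not be square integrable on any single leaf.

We say that a subspace $W\subset\mathcal H^1(E)$ has *rank at most $N$* if every finite-dimensional $V\subset W$ satisfies $\dim V|_L\le N$ for almost every leaf $L$. If $H^0=\mathbb C$, this means $\dim W\le N$, because the kernel of $V\to V|_L$ is then almost everywhere independent of $L$.

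The negative part of the Euler characteristic can be measured in two ways:
$$
\operatorname{Area}(\mathcal F)=\int\lambda\,d\mu,\qquad\beta^1(\mathcal F)=\int\sum_j|e_j|^2\,d\mu .
$$
Here $\lambda$ is the Poincaré area form on the hyperbolic leaves, and is zero on the other leaves. The $e_j$ form an orthonormal basis of the harmonic $1$-forms that are square integrable on a leaf. Thus $\beta^1$ is Connes' first Betti number [Con79], computed on the leaves themselves.

We say that $(\mathcal F,E)$ is of *finite type* if $\operatorname{Area}(\mathcal F)<\infty$, or if $E=\mathbb C$ and $\beta^1(\mathcal F)<\infty$. Compact laminations with transverse Radon measures are of finite type for every $E$ (Section 6.1).

An *automorphism of degree $q$* is a Borel bijection $F$ of $X$ with two properties. It restricts to orientation-preserving diffeomorphisms between leaves, with bounded quasiconformal dilatation. It also satisfies
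$$
\int F^*\nu\,d\mu=q\int\nu\,d\mu
$$
for all leafwise $2$-forms $\nu\ge0$. The bound on the dilatation makes $F^*$ bounded on $L^2$ forms; it is automatic on compact laminations.

A *flow of weight $\alpha$* is an action of $\mathbb R$ by automorphisms $\phi^t$ of degree $e^{\alpha t}$. Whenever we let automorphisms act on $\bar H^1_{(2)}(E)$, we assume that they are lifted to $E$, preserving its flat unitary structure.

### 1.3.2. Main results leading to the obstruction

**Theorem 1.3.1.** *If $(\mathcal F,E)$ is of finite type and $\mathcal F$ has an automorphism of degree $q\ne1$, then $\mathcal H^1(E)$ has rank at most $2r$. In particular, $\dim\bar H^1_{(2)}(E)\le2r$ if $H^0=\mathbb C$.*

This is a laminated version of the fact that a closed surface of genus at least two has no self-map of degree greater than one. The automorphism is not assumed to be conformal or to commute with the Hodge star.

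Finiteness cannot be omitted. For a closed surface $C$ of genus $g$, the translations of $C\times\mathbb R$ scale the transverse measure $e^{-x}dx$, and the rank is $2g$. For conformal automorphisms, however, the eigenvectors obey the bound without any finiteness.

**Theorem 1.3.2.** *Let $F$ be a leafwise holomorphic automorphism of degree $q\ne1$ of an arbitrary measured lamination. The span of the eigenvectors of $F^*$ in $\mathcal H^1(E)$ has rank at most $2r$.*

In higher dimensions, Deninger's program uses Kähler leaves and Serre's analogue of the Weil conjectures [Ser60, DS02]. The first cohomology is bounded there too.

**Theorem 1.3.3.** *Let $X$ be a compact foliated space with complex leaves of dimension $d$, a leafwise Kähler form $\Omega$, and an invariant transverse Radon measure $\mu$. Let $F$ be a foliated homeomorphism of degree $q^d$, with $0<q\ne1$, that is biholomorphic on the leaves. Suppose $F^*[\Omega]=q[\Omega]$ in reduced leafwise cohomology. Then $\mathcal H^1$ has rank at most $2d$.*

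Now let $\phi$ be a flow. Define $m(\rho)$ as the supremum of the dimensions of the finite-dimensional subspaces of $\bar H^1_{(2)}(E)$ on which $\phi^{t*}=e^{t\Theta}$, with $\Theta-\rho$ nilpotent. Let $\Lambda\subset i\mathbb R$ be the set of eigenvalues of the flow on $H^0$.

**Theorem 1.3.4.** *Let $\phi$ be a flow of nonzero weight. Assume that $(\mathcal F,E)$ is of finite type or that $\phi$ is leafwise holomorphic. Assume also that $\Lambda$ is discrete and that the eigenvalue $0$ on $H^0$ has finite multiplicity.*

1. *If $0$ is simple, then $\Lambda$ is a group, $m$ is $\Lambda$-periodic, and $\sum_{\rho\in\mathbb C/\Lambda}m(\rho)\le2r$.*
2. *In any case, $\sum_{|\Im\rho|\le T}m(\rho)=O(T)$ as $T\to\infty$.*

For a number field, the number of zeros up to height $T$ grows like $T\log T$. So the divisor of $\hat\zeta_K$ cannot be an alternating sum of spectra on these cohomologies, even if cancellation between degrees is allowed.

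### 1.3.3. The phase space of a global field

The next result concerns Deninger's own spaces and cohomology, recalled in Section 6.1. Its hypotheses involve no measure and no metric on $X$.

**Theorem 1.3.5.** *Let $X$ be a compact three-dimensional laminated space, $\mathcal F$ a foliation of $X$ by oriented surfaces, and $\phi$ a foliated flow whose preserved leaves are attracting.*

1. *Suppose $\bar H^2(\mathcal F)$ is a line on which $\Theta$ acts by a positive number. Then, for every leafwise flat unitary bundle $E$ of rank $r$, the cup product*
$$\bar H^1(\mathcal F;E)\times\bar H^1(\mathcal F;E^*)\to\bar H^2(\mathcal F)$$
*has rank at most $2r$ as a bilinear form.*
2. *If* (A)–(C) *hold for a global field $K$, then $K$ is a function field of genus at most one.*

Deninger also suggested using $L^2$ cohomology [Den01, Remarks 5.7], where duality is automatic. Call a flow of weight one an *$L^2$ model* of $K$ if it has the following two properties:

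- its eigenvalues on $H^0$ are the poles of $\hat\zeta_K$ on $\Re s=0$, and all of them are simple;
- $m(\rho)=\operatorname{ord}_\rho\hat\zeta_K$ at every zero $\rho$.

**Theorem 1.3.6.** *A global field has an $L^2$ model with $E=\mathbb C$ that is of finite type or leafwise holomorphic if and only if it is a function field of genus at most one. With coefficients of rank $r$, such a model can exist only for a function field of genus at most $r$.*

These theorems do not contradict the abstract cohomological formalism, and they leave some geometric possibilities open:

- smooth leafwise cohomology without Poincaré duality;
- nonconformal flows on laminations of infinite Euler characteristic;
- leaves of higher dimension outside the scope of Theorem 1.3.3, such as those of the infinite-dimensional spaces of [Den18].

## 1.4. Short guide

Chapter 2 collects the tools from measured foliations.

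Chapter 3 proves Theorem 1.3.1 in two steps. First, the Euler characteristic is both invariant and multiplied by $q$, so it vanishes. The invariance is an instance of Connes' dimension theory [Con79], and Gaboriau used the same scaling argument for equivalence relations [Gab02]. For the link between vanishing Euler characteristic and parabolic leaves, see [Can93, Ghy99, Ber05].

The second step is a Liouville theorem for these leaves. For translation-invariant random entire functions, a statement of this kind is known, and it fails without integrability; see [BGLS19]. Our leaves have only an affine structure, and they may have a Cantor set of ends. To control the ends, we adapt the counting argument of Burton and Keane [BK89], in the spirit of [Ada90].

Chapter 4 proves Theorems 1.3.2 and 1.3.3. Chapter 5 proves Theorem 1.3.4. Chapter 6 proves Theorems 1.3.5 and 1.3.6.

# Chapter 2. Foliation tools

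## 2.1. Measured laminations

Let $\mathbb D$ be the unit disk. A *lamination* is a standard Borel space $X$ with a partition $\mathcal F$ into connected Riemann surfaces, its leaves, and with countably many Borel injections $\psi_i:\mathbb D\times\Sigma_i\to X$, its *boxes*. The spaces $\Sigma_i$ are standard Borel, and the images of the boxes cover $X$. Every $\psi_i(\cdot,p)$ is a holomorphic open embedding into a leaf $L_p$. Its image is a *plaque*, whose center we identify with $p$.

Lying in the same leaf is a countable Borel equivalence relation $\sim$ on $\Sigma=\bigsqcup_i\Sigma_i$. An *invariant transverse measure* is a nonzero $\sigma$-finite measure $\mu$ on $\Sigma$ such that
$$
\int\sum_{p'\sim p}g(p,p')\,d\mu(p)=\int\sum_{p'\sim p}g(p',p)\,d\mu(p)\tag{2.1.1}
$$
for all Borel functions $g\ge0$.

A Borel partition of $X$ subordinate to the boxes cuts the leaves into cells $C_p$, where $C_p$ lies in the plaque of $p$. For a Borel family $\nu$ of measures on the leaves, such as a nonnegative leafwise $2$-form, put
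$$
\int\nu\,d\mu=\int_\Sigma\nu(C_p)\,d\mu(p).
$$
By (2.1.1), this does not depend on the partition. A subset of $X$ is *null* if it meets almost every leaf in a set of area zero.

## 2.2. Mass transport

**Lemma 2.2.1.** *Let $G$ be a Borel family of measures on the products $L\times L$. Then its two marginals have the same integral. The same holds for a Borel family of measures on the products $\widetilde L\times\widetilde L$ of universal coverings, provided that they are invariant under the diagonal action of the deck groups. In this case the marginals are regarded as measures on $L$.*

*Proof.* Apply (2.1.1) to $g(p,p')=G(C_p\times C_{p'})$. In the second case, $G$ descends to the quotient by the diagonal action. The image of this measure in $L\times L$ has the required marginals. ∎

## 2.3. Measurability

By the Lusin–Novikov theorem, the plaques of $L_p$ can be enumerated by Borel functions of $p$. Hence the spaces of $L^2$ forms on the leaves make up a measurable field of Hilbert spaces, and so do their subspaces of harmonic forms [Con79].

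Uniformization is also Borel. A universal covering $\pi_p$ of $L_p$ by $\mathbb D$, $\mathbb C$ or $\mathbb P^1$ is unique once it is normalized at $0$ with the chart $\psi_i(\cdot,p)$. It can be described by countably many holomorphic maps between disks, subject to Borel conditions. So the three conformal types partition $\Sigma$ into analytic sets, and the map $(p,w)\mapsto\pi_p(w)$ has an analytic graph. By Souslin's theorem, these sets and this map are Borel [Kec95, 14.11 and 14.12].

The same argument applies to any holomorphic map on the leaves that is unique after a normalization. Every construction below is explicit in these Borel data.

## 2.4. The $L^2$ leafwise cohomology

The bundle $E$ is given by Borel transition functions between the boxes, with values in $\mathrm U(r)$, that are locally constant along the leaves. For an $E$-valued leafwise $1$-form $a$, let $|a|^2$ be the nonnegative $2$-form $a\wedge\star\bar a$. It depends only on the complex structure of the leaves. Let $L^2(E)$ be the Hilbert space defined by $\|a\|^2=\int|a|^2\,d\mu$. The formula
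$$
a\cup b=\int a\wedge b\,d\mu
$$
identifies $L^2(E^*)$ with the dual of $L^2(E)$.

Let $Z(E)\subset L^2(E)$ consist of the forms that are weakly closed on almost every leaf. Let $B(E)$ be the closed span of the forms $h(p)\,dg(z)$ on the boxes, where $h\in L^2(\Sigma_i)$ and $g\in C_c^\infty(\mathbb D,\mathbb C^r)$.

By Fubini's theorem, $Z(E)$ is the annihilator of $B(E^*)$. Hence $Z(E)$ is closed, and $B(E)$ is the annihilator of $Z(E^*)$. On almost every plaque, a generator of $B(E)$ is an $L^2$-convergent sum of exact forms with disjoint supports. Thus $B(E)\subset Z(E)$, and we define
$$
\bar H^1_{(2)}(E)=Z(E)/B(E)\cong\mathcal H^1(E):=Z(E)\cap B(E)^\perp .
$$

The space $B(E)^\perp$ consists of the weakly coclosed forms. By Weyl's lemma, the elements of $\mathcal H^1(E)$ can therefore be taken smooth, closed and coclosed on every leaf. The eigenspaces of $\star$ give a splitting
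$$
\mathcal H^1(E)=\mathcal H^{1,0}(E)\oplus\overline{\mathcal H^{1,0}(\bar E)},\tag{2.4.1}
$$
where $\mathcal H^{1,0}$ consists of the leafwise holomorphic forms. All of these spaces are $H^0$-modules.

For an automorphism $F$ of degree $q$, the operator $F^*$ is bounded and invertible on $L^2(E)$. It preserves $Z$ and multiplies $\cup$ by $q$, so it also preserves $B$. Its action on $\bar H^1_{(2)}(E)$ satisfies
$$
F^*(ha)=(h\circ F)\,F^*a\qquad(h\in H^0).\tag{2.4.2}
$$

# Chapter 3. Laminations of finite type

## 3.1. Invariance of the Euler characteristic

In this section, $\widehat L$ denotes either $L$ for all leaves, or $\widetilde L$ for all leaves. Let $\mathcal D(\widehat L)$ be the Hilbert space of scalar harmonic $1$-forms that are square integrable on $\widehat L$. For an orthonormal basis $e_j$, the form $k=\sum_j|e_j|^2$ is finite and does not depend on the basis. So it descends to $L$.

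In the first case, $\int k\,d\mu=\beta^1(\mathcal F)$. In the second case, $k=\lambda/2\pi$. Indeed, $\mathcal D(\mathbb C)=\mathcal D(\mathbb P^1)=0$, and on $\mathbb D$ the formula follows by normalizing the orthogonal basis $z^jdz$, $\bar z^jd\bar z$.

**Proposition 3.1.1.** *Every automorphism $F$ satisfies $\int F^*k\,d\mu=\int k\,d\mu$ in $[0,\infty]$.*

*Proof.* Let $L'=F(L)$, and let $f:\widehat L\to\widehat L'$ be a lift of $F$. The space $\mathcal D(\widehat L)$ is the quotient of the closed $L^2$ forms by the closure of $dC_c^\infty(\widehat L)$. Since $f$ is a quasiconformal diffeomorphism, $f^*$ induces a bounded isomorphism $A:\mathcal D(\widehat L')\to\mathcal D(\widehat L)$. Then $U=A(A^*A)^{-1/2}$ is unitary.

Take an orthonormal basis $e_j$ of $\mathcal D(\widehat L')$, and put
$$
u(x,y)=\sum_j(Ue_j)(x)\otimes\overline{e_j(y)} .
$$
The series converges by the Cauchy–Schwarz inequality, and its sum does not depend on the basis. By Parseval's identity, the measure $|u|^2$ on $\widehat L\times\widehat L'$ has marginals $\sum_j|Ue_j|^2=k$ and $\sum_j|e_j|^2=k$. Hence
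$$
G_f=(\operatorname{id}\times f)^*|u|^2
$$
is a measure on $\widehat L\times\widehat L$ with marginals $k$ and $f^*k$.

Conformal automorphisms $\gamma$ of $\widehat L$ and $\gamma'$ of $\widehat L'$ act unitarily on harmonic forms. Therefore
$$
G_{\gamma'f\gamma}=(\gamma\times\gamma)^*G_f .
$$
So $G_f$ does not depend on the lift. It is also invariant under the diagonal action of the deck group, because $f\gamma$ is another lift when $\gamma$ is a deck transformation.

The operators $A$ form a measurable field, and hence so do the operators $U$. Now apply Lemma 2.2.1. ∎

**Corollary 3.1.2.** *If there is an automorphism of degree $q\ne1$, then each of $\operatorname{Area}(\mathcal F)$ and $\beta^1(\mathcal F)$ is zero or infinite.*

*Proof.* Each of these numbers equals its own multiple by $q$. ∎

## 3.2. Leaves covered by the plane

**Proposition 3.2.1.** *Let $\omega\in\mathcal H^{1,0}(E)$. On almost every leaf whose universal covering is $\mathbb C$, the lift of $\omega$ has the form $c\,dw$, with a constant $c\in\mathbb C^r$.*

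*Proof.* We may restrict to those leaves of this type on which $\omega\not\equiv0$. In a flat unitary frame over $\mathbb C$, write the lift as $h(w)\,dw$, with $h$ entire. If $dA$ is Lebesgue measure, then $|\omega|^2=2|h|^2dA$, and
$$
\int_{|w'-w|<R}|\omega|^2=2\pi\sum_{j\ge0}\frac{|h^{(j)}(w)|^2}{j!^2}\,\frac{R^{2j+2}}{j+1}.\tag{3.2.1}
$$
This is a continuous function of $R$ that increases strictly from $0$ to $\infty$. Let $R_n(w)$ be the radius at which it equals $n$. By inclusion of disks, $R_n$ is $1$-Lipschitz. Moreover $R_n(w)\uparrow\infty$ as $n\to\infty$.

Consider the following measure on $\mathbb C\times\mathbb C$:
$$
G=\mathbf 1_{\{|w-w'|<R_n(w)/2\}}\;R_n(w)^{-2}\,dA(w)\;|\omega|^2(w').
$$
It is unchanged by an affine change of the coordinate. It is also invariant under the deck transformations, which are affine and preserve $|\omega|^2$.

By the term $j=1$ of (3.2.1), the first marginal of $G$ is at least $\frac\pi{16}R_n^2|h'|^2dA$.

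If $|w-w'|<R_n(w)/2$, the Lipschitz property gives
$$
\tfrac12R_n(w)<R_n(w')<\tfrac32R_n(w).
$$
Thus $|w-w'|<R_n(w')$ and $R_n(w)^{-2}<\frac94R_n(w')^{-2}$. So the second marginal is at most $\frac{9\pi}4|\omega|^2$.

The form $R_n^2|h'|^2dA$ is independent of the affine coordinate and of the frame, so it descends to the leaf. Lemma 2.2.1 now gives
$$
\int R_n^2\,|h'|^2\,dA\,d\mu\le36\,\|\omega\|^2 .
$$
Letting $n\to\infty$, monotone convergence yields $h'=0$ almost everywhere. ∎

**Remark 3.2.2.** Suppose each leaf $L$ is embedded, in a Borel way, in a surface $L^+$ covered by $\mathbb C$, where $L^+\setminus L$ has area zero. Suppose also that $\omega$ extends holomorphically to $L^+$. Then the same proof applies to the universal coverings of the surfaces $L^+$. Indeed, the image of $G$ in $L^+\times L^+$ is concentrated on $L\times L$.

## 3.3. Leaves without square integrable harmonic forms

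Assume $\beta^1(\mathcal F)=0$ in this section. After discarding a null set of leaves, we have $\mathcal D(L)=0$ for all $L$.

Every closed $L^2$ form on such a leaf is a limit of elements of $dC_c^\infty(L)$. So all intersection numbers of closed curves vanish, and $L$ has genus zero. By Koebe's theorem, $L=\mathbb P^1\setminus Q$ for a compact set $Q$. Since $L$ carries no nonconstant harmonic function with finite Dirichlet integral, $Q$ is polar [SN70].

We use the following classical properties of a compact polar set [SN70, Car67]:

- it is totally disconnected, has area zero, and separates no domain;
- it is removable for bounded harmonic functions;
- it is removable for square integrable holomorphic functions.

In particular, bounded harmonic functions on $L$ are constant. Moreover the embedding $L\subset\mathbb P^1$ is unique up to a Möbius transformation, so it is Borel after normalization.

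Fix $\omega_1,\dots,\omega_N\in\mathcal H^{1,0}(\mathbb C)$, and put $\nu=\sum_j|\omega_j|^2$. Let $Q_\infty\subset Q$ be the set of points all of whose neighborhoods have infinite $\nu$-mass.

**Lemma 3.3.1.** *For almost every leaf, $Q_\infty$ has at most two points.*

*Proof.* Suppose that $|Q_\infty|\ge3$ on a non-null set of leaves. These leaves are hyperbolic, and we use their Poincaré distance. Write $B_p$ for the closed ball of radius $R$ about $p$.

*Step 1: a transversal of branch points.* Three points of $Q_\infty$ can be separated from one another by Jordan curves in $L$. If $R$ is so large that $B_p$ contains these curves, then $L\setminus B_p$ has at least three components of infinite $\nu$-mass.

Hence there are a radius $R$ and a Borel subset $S$ of some $\Sigma_i$, with $0<\mu(S)<\infty$, such that this holds for every $p\in S$.

After shrinking $S$, the plaques of its points contain balls of a fixed radius about their centers. The graph joining points of $S$ at distance at most $2R$ is then locally finite. So it has a countable Borel coloring [KST99]. Replace $S$ by a color class of positive measure. Distinct points of $S$ are now at distance greater than $2R$.

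*Step 2: every branch meets $S$.* For $p\in S$, let $V_p$ be the set of points of $L_p$ that are strictly closer to $p$ than to any other point of $S$. These sets are disjoint. By Lemma 2.2.1,
$$
\int_S\nu(V_p)\,d\mu(p)\le\int\nu\,d\mu<\infty .
$$
Let $W$ be a component of $L_p\setminus B_p$ that misses $S$. A path from $W$ to any $p'\in S\setminus\{p\}$ crosses $B_p$, and the crossing point is closer to $p$ than to $p'$. Thus $W\subset V_p$.

After discarding a null set of leaves, every component of infinite mass therefore meets $S$. By the Lusin–Novikov theorem, there are Borel maps $\sigma_1,\sigma_2,\sigma_3:S\to S$ such that the three points $\sigma_ip$ lie in different components of $L_p\setminus B_p$.

*Step 3: an isoperimetric inequality.* Let $A\subset S\cap L$ be finite and nonempty. Join two points of $A$ if their balls are connected by a path that meets no other ball $B_p$ with $p\in A$. This graph is connected. Choose a spanning tree in it.

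If a component of $L\setminus B_p$ meets $A$, then it contains a neighbor of $p$ in the tree. The degrees in the tree add up to $2|A|-2$. So at least $|A|$ of the $3|A|$ pairs $(p,i)$ with $p\in A$ have $\sigma_ip\notin A$. Applying this to the superlevel sets of a summable function $u\ge0$ on $S\cap L$, we get
$$
\sum_pu(p)\le\sum_{p,i}|u(p)-u(\sigma_ip)|.\tag{3.3.1}
$$

*Step 4: contradiction.* Let $\Delta\ge0$ be the Laplacian of the leaf, and let $g_\epsilon(x,y)$ be the kernel of $\epsilon(\epsilon+\Delta)^{-1}$. It is obtained by summing the corresponding kernel of $\mathbb D$ over the deck group. So it is Borel and nonnegative, and $\int_Lg_\epsilon(x,\cdot)\,\lambda=1$.

We claim that, for $x$ and $x'$ in the same leaf,
$$
\|g_\epsilon(x,\cdot)-g_\epsilon(x',\cdot)\|_{L^1(\lambda)}\to0\qquad(\epsilon\downarrow0).
$$
Otherwise there would be $\epsilon_n\downarrow0$ and functions $|f_n|\le1$ such that $u_n=\epsilon_n(\epsilon_n+\Delta)^{-1}f_n$ has $|u_n(x)-u_n(x')|$ bounded away from zero. But $|u_n|\le1$ and $|\Delta u_n|\le2\epsilon_n$. By elliptic estimates, a subsequence would converge locally uniformly to a nonconstant bounded harmonic function, which is impossible.

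By Lemma 2.2.1,
$$
\int\Big(\sum_{p\in S\cap L}g_\epsilon(p,\cdot)\Big)\lambda\,d\mu=\mu(S)<\infty .
$$
Hence (3.3.1) applies to $u=g_\epsilon(\cdot,y)$ for almost every $y$. Integrating in $y$ and using Lemma 2.2.1 again, we obtain
$$
\mu(S)\le\sum_{i=1}^3\int_S\|g_\epsilon(p,\cdot)-g_\epsilon(\sigma_ip,\cdot)\|_{L^1(\lambda)}\,d\mu(p).
$$
The right-hand side tends to zero by dominated convergence. This contradicts $\mu(S)>0$. ∎

**Proposition 3.3.2.** *If $\beta^1(\mathcal F)=0$, then $\mathcal H^{1,0}(\mathbb C)$ has rank at most one.*

*Proof.* By removability, the forms $\omega_j$ extend holomorphically to $L^+=\mathbb P^1\setminus Q_\infty$. By Lemma 3.3.1, almost every $L^+$ is isomorphic to $\mathbb P^1$, $\mathbb C$ or $\mathbb C^\times$. In the first case the forms vanish. In the other two cases, Remark 3.2.2 shows that their lifts to $\mathbb C$ are constant multiples of $dw$. ∎

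## 3.4. Proof of the rigidity theorem

Suppose first that $\operatorname{Area}(\mathcal F)<\infty$. By Corollary 3.1.2, almost every leaf is a sphere or is covered by $\mathbb C$. Spheres carry no holomorphic $1$-forms, so Proposition 3.2.1 shows that $\mathcal H^{1,0}(E)$ and $\mathcal H^{1,0}(\bar E)$ have rank at most $r$.

Suppose instead that $E=\mathbb C$ and $\beta^1(\mathcal F)<\infty$. Then the same bound follows from Corollary 3.1.2 and Proposition 3.3.2.

In both cases, Theorem 1.3.1 follows by (2.4.1).

# Chapter 4. Holomorphic automorphisms

## 4.1. Case of Riemann surfaces

Let $F$ be as in Theorem 1.3.2. After passing to $F^{-1}$ if necessary, assume $q>1$. The operator $q^{-1/2}F^*$ is unitary on $L^2(E)$ and preserves both summands of (2.4.1). So Theorem 1.3.2 follows from the next result, applied to $E$ and to $\bar E$.

**Proposition 4.1.1.** *If $\omega_1,\dots,\omega_N\in\mathcal H^{1,0}(E)$ are eigenvectors of $F^*$, then their restrictions to almost every leaf span a space of dimension at most $r$.*

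*Proof.* All the eigenvalues have modulus $q^{1/2}$. Hence $\nu=\sum_j|\omega_j|^2$ satisfies $F^*\nu=q\nu$. For every Borel function $g\ge0$,
$$
\int(g\circ F)\,\nu\,d\mu=q^{-1}\int F^*(g\nu)\,d\mu=\int g\,\nu\,d\mu .
$$
Thus $\nu\,d\mu$ is a finite $F$-invariant measure on $X$.

On a given leaf, the kernel of the map $c\mapsto\sum_jc_j\omega_j(x)$ on $\mathbb C^N$ has constant dimension outside a discrete set. This dimension is at least $N-r$. The kernels extend to a holomorphic map $P$ from the leaf to a Grassmannian.

Let $\eta\ge0$ be the pull-back by $P$ of the standard $\mathrm U(N)$-invariant Kähler form. The maps $P\circ F$ and $P$ differ by a fixed diagonal unitary matrix, so $F^*\eta=\eta$.

The function $g=\eta/\nu$ therefore satisfies $g\circ F=g/q$. The sets $\{q^n\le g<q^{n+1}\}$, for $n\in\mathbb Z$, are disjoint and have the same measure for $\nu\,d\mu$. Since this measure is finite, they are all null.

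Hence $\eta=0$ on almost every leaf where $\nu\not\equiv0$, and $P$ is constant on such a leaf. Its value provides $N-r$ independent linear relations among the $\omega_j|_L$. On the leaves where $\nu\equiv0$ there is nothing to prove. ∎

## 4.2. Case of Kähler leaves

Consider the setting of Theorem 1.3.3. As in [MS88], the reduced leafwise cohomology is defined with forms whose leafwise derivatives of all orders are continuous, and $\Omega$ is such a form. The space $\mathcal H^1$ consists of the $1$-forms that are square integrable for $\Omega^d\,d\mu$, and closed and coclosed on almost every leaf. Fix a finite partition of unity $\{\chi_i\}$, of the same regularity as $\Omega$, subordinate to the boxes.

**Lemma 4.2.1.** *If $a\in\mathcal H^1$, then $a^{1,0}$ is holomorphic on almost every leaf.*

*Proof.* By the Kähler identities, $b=a^{1,0}$ satisfies $\bar\partial^*\bar\partial b=0$ on the leaves. Interior elliptic estimates are uniform on the plaques, so all leafwise derivatives of $b$ are square integrable on $X$. We may therefore integrate by parts on the plaques, using the $\chi_i$. This gives $\|\bar\partial b\|^2=0$. ∎

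**Lemma 4.2.2.** *Let $s_1$ and $s_2$ be Borel, leafwise holomorphic $l$-forms that are proportional at every point. If $\log^+|s_1|$ and $\log^+|s_2|$ are integrable on $X$, then $s_1$ and $s_2$ are linearly dependent over $\mathbb C$ on almost every leaf.*

*Proof.* Let $\eta$ be the pull-back of the Fubini–Study form by the leafwise meromorphic map $[s_1:s_2]$. Put $\eta=0$ on the leaves where both forms vanish identically. Locally,
$$
\eta=i\partial\bar\partial\log(|g_1|^2+|g_2|^2)
$$
for coprime holomorphic functions $g_1$ and $g_2$. So $\eta$ is a closed positive current on each leaf. Its coefficients are locally integrable, because a closed positive $(1,1)$-current puts no mass on an analytic set of codimension two. Put
$$
\deg\eta=\int\eta\wedge\Omega^{d-1}\,d\mu .
$$

We first bound $\deg\eta$ independently of $s_1$ and $s_2$. Let $\mathcal E$ be the bundle of $(l,0)$-forms. By compactness its curvature is bounded. So there is a constant $C_0$ such that
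$$
i\partial\bar\partial\log|s|^2\ge-C_0\Omega
$$
for every nonvanishing local holomorphic section $s$ of $\mathbb C\oplus\mathcal E\oplus\mathcal E$.

For $\epsilon>0$, the function $u_\epsilon=\log(\epsilon+|s_1|^2+|s_2|^2)$ is integrable and smooth on the leaves. It satisfies $i\partial\bar\partial u_\epsilon+C_0\Omega\ge0$. Multiply this form by $\chi_i\Omega^{d-1}$, integrate by parts on each plaque, and sum over the partition of unity. Since $\sum_i\partial\bar\partial\chi_i=0$, we get
$$
\int(i\partial\bar\partial u_\epsilon+C_0\Omega)\wedge\Omega^{d-1}\,d\mu=C_0\int\Omega^d\,d\mu=:C .
$$

Away from the common zeros, we can locally write $s_j=g_js$, with $s$ holomorphic and nonvanishing. There, as $\epsilon\downarrow0$, the form $i\partial\bar\partial u_\epsilon+C_0\Omega$ converges to
$$
\eta+i\partial\bar\partial\log|s|^2+C_0\Omega\ge\eta .
$$
Fatou's lemma gives $\deg\eta\le C$.

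In particular, $\eta$ is integrable on $X$. Since it is closed on the leaves, the functional $b\mapsto\int\eta\wedge b\,d\mu$ is defined on reduced leafwise cohomology.

For every $n\in\mathbb Z$, the forms $F^{n*}s_1$ and $F^{n*}s_2$ satisfy the hypotheses of the lemma, because $F^{\pm n}$ have bounded leafwise derivatives. The corresponding current is $F^{n*}\eta$. Using $F^{n*}[\Omega^{d-1}]=q^{n(d-1)}[\Omega^{d-1}]$, we obtain
$$
C\ge\deg F^{n*}\eta=q^{-n(d-1)}\int F^{n*}(\eta\wedge\Omega^{d-1})\,d\mu=q^n\deg\eta .
$$
Since $n$ is arbitrary, $\deg\eta=0$. So $[s_1:s_2]$ is constant on almost every leaf on which it is defined. ∎

Now take square integrable leafwise holomorphic $1$-forms $\omega_1,\dots,\omega_N$. For $1\le l\le d$, let $X_l$ be the union of the leaves on which they span a space of dimension $l$ at a generic point.

The forms $\mathbf 1_{X_l}\,\omega_{j_1}\wedge\dots\wedge\omega_{j_l}$ are proportional at every point, and they satisfy the integrability condition of Lemma 4.2.2. So their ratios are constant on almost every leaf. At a generic point $x$, these ratios are the Plücker coordinates that determine the kernel of $c\mapsto\sum_jc_j\omega_j(x)$. Hence this kernel is constant along almost every leaf $L\subset X_l$, and the $\omega_j|_L$ span a space of dimension $l\le d$.

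Together with Lemma 4.2.1 and complex conjugation, this proves Theorem 1.3.3.

# Chapter 5. The spectrum of the flow

## 5.1. Leafwise constant eigenfunctions

Let $\phi$ be as in Theorem 1.3.4, and assume for now that $0$ is a simple eigenvalue on $H^0$. Identities involving $\phi^t$ hold almost everywhere for each fixed $t$.

Every invariant leafwise constant function is constant, even if it is unbounded. So an eigenfunction in $H^0$ has constant modulus. It follows that $\Lambda$ is a group. By (2.4.2), multiplication by eigenfunctions shows that $m$ is $\Lambda$-periodic.

**Lemma 5.1.1.** *Let $W\ne0$ be a finite-dimensional space of leafwise constant Borel functions, not necessarily bounded. Suppose that the flow acts on $W$ by $e^{tA}$, where $A-\theta$ is nilpotent. Then $\theta\in\Lambda$. If $\theta=0$, then $W$ consists of constants.*

*Proof.* No real leafwise constant function $g$ satisfies $g\circ\phi^t=g+ct$ with $c\ne0$. Otherwise the functions $e^{i\xi g}$, for $\xi\in\mathbb R$, would give $\Lambda=i\mathbb R$.

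Let $h\in W$ be an eigenvector. Its zero set is invariant, and is therefore null. The previous observation, applied to $g=\log|h|$, gives $\Re\theta=0$. So $|h|$ is constant and $\theta\in\Lambda$.

If $\theta=0$, then $\ker A$ consists of the constants. If $W\ne\ker A$, there is some $h\in W$ with $Ah=1$. Then $g=\Re h$ contradicts the same observation. ∎

## 5.2. From rank to multiplicities

**Proposition 5.2.1.** *Let $V=\bigoplus_jV_j$ be a finite-dimensional subspace of $\bar H^1_{(2)}(E)\cong\mathcal H^1(E)$ on which $\phi^{t*}=e^{t\Theta}$. Suppose that $V_j$ is the generalized $\rho_j$-eigenspace of $\Theta$ in $V$, and that the $\rho_j$ are distinct modulo $\Lambda$. Then $V\to V|_L$ is injective for almost every leaf $L$.*

*Proof.* Call a leafwise constant Borel map $v:X\to V$ a *relation* if, for almost every $L$, the harmonic form $v(L)$ vanishes on $L$.

A bounded map $v=\sum_ih_ie_i$, with $e_i\in V$, is a relation exactly when $\sum_ih_ie_i=0$ in the $H^0$-module $\mathcal H^1(E)$. By (2.4.2), the map $e^{t\Theta}(v\circ\phi^t)$ is then a relation too. Dividing by $1+|v|$ shows that the same holds for unbounded relations.

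Choose a basis $e_1,\dots,e_n$ of $V$ in which $\Theta$ is upper triangular. Suppose the proposition fails. Let $l$ be the least index such that $e_1,\dots,e_l$ are linearly dependent on a non-null set of leaves, and let $Y$ be the union of all leaves on which they are dependent. By minimality, there is a unique relation of the form
$$
v=\mathbf 1_Y\Big(e_l+\sum_{i<l}h_ie_i\Big).
$$
Its coefficients are Borel, by Cramer's rule for the Gram matrices on small disks in the plaques.

Let $\rho$ be the $l$th diagonal entry of $\Theta$. Then $e^{t(\Theta-\rho)}(v\circ\phi^t)$ is a relation among $e_1,\dots,e_l$, and its last coefficient is $\mathbf 1_Y\circ\phi^t$. Hence $\phi^{-t}Y\subset Y$ modulo null sets, for all $t$. So $Y$ is invariant, and therefore conull. By uniqueness,
$$
v\circ\phi^t=e^{t(\rho-\Theta)}v .
$$

The coordinates of the $V_j$-component of $v$ thus span a space of functions on which the flow has the single eigenvalue $\rho-\rho_j$. By Lemma 5.1.1, this component vanishes if $\rho_j\ne\rho$, and it is constant if $\rho_j=\rho$.

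So $v$ is a constant nonzero element of $V$ that vanishes on almost every leaf. This is absurd. ∎

*Proof of Theorem 1.3.4.* In the finite type case, every space $V$ as in Proposition 5.2.1 has rank at most $2r$, by Theorem 1.3.1. In the holomorphic case, the operators $e^{-\alpha t/2}\phi^{t*}$ are unitary, so $V$ is spanned by eigenvectors of $\phi^{1*}$. Theorem 1.3.2 then gives the same bound. By Proposition 5.2.1, $\dim V\le2r$. This proves (1).

In general, the invariant functions form a finite-dimensional subalgebra of $H^0$. It is spanned by the indicator functions of disjoint sets $Y_1,\dots,Y_n$. Each $\mathbf 1_{Y_i}\mu$ is an invariant transverse measure to which (1) applies. The space $\bar H^1_{(2)}(E)$ is the direct sum of the corresponding cohomologies. So the eigenvalues, counted with multiplicity, form finitely many cosets of discrete subgroups of $i\mathbb R$. This proves (2). ∎

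# Chapter 6. Phase spaces of global fields

## 6.1. Compact laminated spaces

Let $X$ be a compact metrizable space with charts $\mathbb D\times I\times Y$. Here $I$ is an open interval and $Y$ is locally compact. The changes of coordinates are locally of the form
$$
(z,x,y)\mapsto\big(z'(z,x,y),\,x'(x,y),\,y'(y)\big).
$$
They preserve the orientation in $z$. They are also of class $C^{\infty,0}$, which means smooth in $(z,x)$, with all these derivatives continuous. The leaves of $\mathcal F$ are locally given by fixing $(x,y)$. For the spaces of [Den01, Section 5], $Y$ is totally disconnected; we do not need this.

The reduced cohomology $\bar H^\bullet(\mathcal F;E)=\ker d_{\mathcal F}/\overline{\operatorname{im}d_{\mathcal F}}$ is defined with leafwise forms of class $C^{\infty,0}$, in their Fréchet topology. The bundle $E$ and its flat unitary structure are of the same class.

A *foliated flow* is generated by a $C^{\infty,0}$ vector field that, in each chart, is the sum of $v(x,y)\,\partial_x$ and a leafwise vector field. Its preserved leaves correspond to the zeros of $v$. They are *attracting* if $\partial_xv<0$ at these zeros. In the arithmetic dictionary, $\partial_xv$ equals $-1$ or $-2$ there.

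A leafwise metric makes $X$ a lamination in the sense of Section 2.1, because isothermal coordinates can be chosen continuously in the transverse parameters [AB60]. By compactness, every $\phi^t$ has bounded dilatation.

Let $\mu$ be an invariant transverse Radon measure. The space $X$ is covered by finitely many sets $\psi_i(\frac12\mathbb D\times\Sigma_i)$ with $\mu(\Sigma_i)<\infty$. By the Schwarz lemma, $\lambda$ is bounded on each plaque by the Poincaré area form of that plaque. Hence
$$
\operatorname{Area}(\mathcal F)<\infty .\tag{6.1.1}
$$

## 6.2. The trace is a measure

A continuous functional on $\bar H^2(\mathcal F)$ could involve derivatives in $x$. An eigenfunctional with positive eigenvalue does not.

**Proposition 6.2.1.** *Suppose that the preserved leaves are attracting. Let $\tau$ be a continuous functional on $\bar H^2(\mathcal F)$ with $\tau\circ\Theta=\alpha\tau$, where $\alpha>0$. Then $\tau$ is given by integration against a complex invariant transverse Radon measure.*

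*Proof.* Apply the Poincaré lemma with compact supports and parameters in a chart. For forms $a$ supported in the chart, it gives $\tau(a)=\bar\tau\big(\int_{\mathbb D}a\big)$, where $\bar\tau$ is a continuous functional on $C_c^{\infty,0}(I\times Y)$. These functionals are compatible with the holonomy. The eigenvalue equation becomes
$$
\bar\tau\big((\alpha-v\partial_x)g\big)=0\qquad\big(g\in C_c^{\infty,0}(I\times Y)\big).\tag{6.2.1}
$$
By the Riesz representation theorem, it suffices to prove that $|\bar\tau(g)|\le C\sup|g|$ for $g$ supported near any given point $(x_0,y_0)$.

First suppose $v(x_0,y_0)\ne0$. After shrinking the chart and changing the coordinate $x$, we have $v=1$. Fix $b\in C_c^\infty(I)$ with $\int e^{-\alpha x}b\,dx=1$, and put
$$
c(y)=\int e^{-\alpha x}g(x,y)\,dx .
$$
Then $g-bc=(\alpha-\partial_x)g_1$ for a compactly supported function $g_1$. So $\bar\tau(g)=\bar\tau(bc)$. Since $b$ is fixed, this is bounded by a constant times $\sup|c|$, and hence by a constant times $\sup|g|$.

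Now suppose $v(x_0,y_0)=0$. Choose compact intervals $J'\subset\operatorname{int}J$ around $x_0$, and a compact neighborhood $Y'$ of $y_0$, with the following properties:

- $\partial_xv\le-\delta<0$ on $J\times Y'$;
- for each $y\in Y'$, the function $v(\cdot,y)$ has a zero in $J'$.

The flow $\bar\phi^t$ of $v\partial_x$ preserves $J\times Y'$ for $t\ge0$. It satisfies
$$
\partial_x\bar\phi^t=\exp\int_0^t(\partial_xv)\circ\bar\phi^s\,ds .
$$
Differentiating this identity, we see by induction that $\partial_x^n\bar\phi^t=O(e^{-\delta t})$ for every $n\ge1$.

Let $g$ be supported in $J'\times Y'$. The function
$$
g_1=\int_0^\infty e^{-\alpha t}\,g\circ\bar\phi^t\,dt
$$
is then of class $C^{\infty,0}$ on $J\times Y'$. It satisfies $(\alpha-v\partial_x)g_1=g$ and $|g_1|\le\alpha^{-1}\sup|g|$.

Take $\chi\in C_c^\infty(\operatorname{int}J)$ equal to $1$ near $J'$. Applying (6.2.1) to $\chi g_1$, we get
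$$
\bar\tau(g)=\bar\tau(v\chi'g_1).
$$
The function $v\chi'g_1$ is supported in a fixed compact set where $v\ne0$. The first case now gives the required bound. ∎

*Proof of Theorem 1.3.5.* In both parts, there is an eigenfunctional $\tau$ with eigenvalue $\alpha>0$ that spans its eigenspace. It satisfies $\tau\circ\phi^{t*}=e^{\alpha t}\tau$. By Proposition 6.2.1, it is a complex transverse measure.

Let $\mu$ be its total variation. Then $\mu$ is an invariant transverse Radon measure for which $\phi$ has weight $\alpha$. It defines an eigenfunctional with the same eigenvalue. After rescaling $\tau$, we therefore have $\tau(a)=\int a\,d\mu$. By (6.1.1), the measured lamination is of finite type.

The inclusion of $C^{\infty,0}$ forms into $L^2(E)$ is continuous. It takes closed forms to $Z(E)$. It takes exact forms to $B(E)$, since they annihilate $Z(E^*)$ by a partition of unity. So it induces a map
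$$
\iota:\bar H^1(\mathcal F;E)\to\bar H^1_{(2)}(E),\qquad\tau(a\cup b)=\iota a\cup\iota b .\tag{6.2.2}
$$

Every $h\in H^0$ defines a continuous functional $a\mapsto\int ha\,d\mu$ on $\bar H^2(\mathcal F)$, and this assignment is injective. If $h$ has eigenvalue $\theta$, then the functional has eigenvalue $\alpha-\theta$.

In part (1), it follows that $H^0=\mathbb C$. By Theorem 1.3.1, $\dim\bar H^1_{(2)}(E)\le2r$. The assertion now follows from (6.2.2).

In part (2), let $\Lambda_K$ be the set of poles of $\hat\zeta_K$ on $\Re s=0$. It is $\{0\}$ for a number field. It is $\frac{2\pi i}{\log q}\mathbb Z$ for a function field with constant field $\mathbb F_q$.

By (A), the eigenvalue $0$ on $H^0$ is simple, and $\Lambda\subset\Lambda_K$. By (C) and (6.2.2), the equivariant map $\iota$ is injective on the generalized eigenspace of each zero. So (B) gives $m(\rho)\ge\operatorname{ord}_\rho\hat\zeta_K$.

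By Theorem 1.3.4(1), $\hat\zeta_K$ has at most two zeros modulo $\Lambda_K$, counted with multiplicity. This number is infinite for a number field, and it equals $2g$ for a function field of genus $g$. ∎

**Remark 6.2.2.** The proof also works when $I$ has an endpoint along preserved leaves, as proposed for real places in [Lei14, Section 4]; one takes $J$ and $J'$ one-sided. One may also define cohomology with forms that are only continuous in all transverse directions, as in [MS88]. Then every continuous functional on $\bar H^2$ is a measure. In that setting, Theorem 1.3.5(1) holds for every compact surface lamination, without any hypothesis on the preserved leaves.

## 6.3. Models in genus zero and one

The necessity of the conditions in Theorem 1.3.6 follows from Theorem 1.3.4(1), by counting zeros modulo $\Lambda_K$ as above. It remains to give the models. The one for genus one is Deninger's [Den02], and the one for genus zero is its quotient by $\pm1$.

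Let $\mathbb F_q$ be the constant field of $K$. In genus one, Hasse's theorem gives
$$
\zeta_K(s)=\frac{(1-\xi q^{-s})(1-\bar\xi q^{-s})}{(1-q^{-s})(1-q^{1-s})},\qquad|\xi|^2=q,\quad\xi+\bar\xi\in\mathbb Z .
$$
In genus zero, put $\xi=i\sqrt q$. In both cases there is a lattice $\Gamma\subset\mathbb C$ with $\xi\Gamma\subset\Gamma$.

Consider the compact abelian group
$$
S_1=\varprojlim\,(\mathbb C/\Gamma,\xi).
$$
It is laminated by the cosets of its dense subgroup $\mathbb C$. Haar measure is the product of the leafwise Lebesgue measure and an invariant transverse measure. By density, $H^0=\mathbb C$.

Multiplication by $\xi$ is a holomorphic automorphism $F$ of $S_1$ of degree $q$. By Proposition 3.2.1, $\mathcal H^1$ is spanned by $dw$ and $d\bar w$. The eigenvalues of $F^*$ on these forms are $\xi$ and $\bar\xi$. The equation $F^nx=\pm x$ has $|1\mp\xi^n|^2$ solutions.

The quotient $S_0=S_1/\{\pm1\}$ is also a measured lamination. The finitely many leaves through $2$-torsion points become copies of the Riemann surface $\mathbb C/\{\pm1\}$, and they form a null set. On $S_0$ we have $H^0=\mathbb C$. We also have $\mathcal H^1=0$, because $dw$ and $d\bar w$ are odd. The number of fixed points of $F^n$ on $S_0$ is
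$$
\tfrac12\big(|1-\xi^n|^2+|1+\xi^n|^2\big)=1+q^n .
$$

For $K$ of genus $g\in\{0,1\}$, define
$$
X=(S_g\times\mathbb R)\big/\big((x,s+\log q)\sim(Fx,s)\big),\qquad\phi^t[x,s]=[x,s+t].
$$
Give $X$ the product of the transverse measure of $S_g$ and $e^{-s}ds$. This is well defined because $F$ has degree $q$. The flow is holomorphic and has weight one. All leaves are planes, so the lamination is also of finite type.

Here $H^0=L^\infty(\mathbb R/(\log q)\mathbb Z)$, with the simple eigenvalues $\frac{2\pi i}{\log q}\mathbb Z$. The elements of $\mathcal H^1$ are the locally square integrable families $a_s\in\mathcal H^1(S_g)$ with $a_{s+\log q}=F^*a_s$, and the flow acts on them by translation. So $m(\rho)$ is the multiplicity of $q^\rho$ as an eigenvalue of $F^*$ on $\mathcal H^1(S_g)$. At each zero $\rho$, this equals $\operatorname{ord}_\rho\hat\zeta_K$.

This completes the proof of Theorem 1.3.6. The fixed point counts also show that, in these models, there are as many closed orbits of length $n\log q$ as places of $K$ of degree $n$.

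# Bibliography

[AB60] L. Ahlfors and L. Bers, *Riemann's mapping theorem for variable metrics*, Ann. of Math. **72** (1960), 385–404.

[Ada90] S. Adams, *Trees and amenable equivalence relations*, Ergodic Theory Dynam. Systems **10** (1990), 1–14.

[ÁLK02] J.A. Álvarez López and Y.A. Kordyukov, *Distributional Betti numbers of transitive foliations of codimension one*, Foliations: geometry and dynamics (Warsaw, 2000), World Scientific, 2002, 159–183.

[ÁLKL24] J.A. Álvarez López, Y.A. Kordyukov and E. Leichtnam, *A trace formula for foliated flows*, arXiv:2402.06671.

[ÁLKM24] J.A. Álvarez López, J. Kim and M. Morishita, *Regularized determinant formulas for the zeta functions of 3-dimensional Riemannian foliated dynamical systems*, arXiv:2410.20758.

[Ber05] M. Bermúdez, *Caractéristique d'Euler des feuilletages mesurés*, arXiv:math/0503357.

[BGLS19] L. Buhovsky, A. Glücksam, A. Logunov and M. Sodin, *Translation-invariant probability measures on entire functions*, J. Anal. Math. **139** (2019), 307–339.

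[BK89] R.M. Burton and M. Keane, *Density and uniqueness in percolation*, Comm. Math. Phys. **121** (1989), 501–505.

[Can93] A. Candel, *Uniformization of surface laminations*, Ann. Sci. École Norm. Sup. **26** (1993), 489–516.

[Car67] L. Carleson, *Selected problems on exceptional sets*, Van Nostrand, 1967.

[Con79] A. Connes, *Sur la théorie non commutative de l'intégration*, Lecture Notes in Math. 725, Springer, 1979, 19–143.

[Den98] C. Deninger, *Some analogies between number theory and dynamical systems on foliated spaces*, Doc. Math., Extra Vol. ICM I (1998), 163–186.

[Den01] C. Deninger, *Number theory and dynamical systems on foliated spaces*, Jahresber. Deutsch. Math.-Verein. **103** (2001), 79–100; arXiv:math/0204110.

[Den02] C. Deninger, *On the nature of the "explicit formulas" in analytic number theory — a simple example*, Number theoretic methods (Iizuka, 2001), Kluwer, 2002, 97–118.

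[Den08] C. Deninger, *Analogies between analysis on foliated spaces and arithmetic geometry*, Groups and analysis, London Math. Soc. Lecture Note Ser. 354, 2008, 174–190.

[Den18] C. Deninger, *Dynamical systems for arithmetic schemes*, arXiv:1807.06400.

[Den22] C. Deninger, *There is no "Weil-"cohomology theory with real coefficients for arithmetic curves*, arXiv:2204.02714.

[DS02] C. Deninger and W. Singhof, *Real polarizable Hodge structures arising from foliations*, Ann. Global Anal. Geom. **21** (2002), 377–399.

[Gab02] D. Gaboriau, *Invariants $\ell^2$ de relations d'équivalence et de groupes*, Publ. Math. IHÉS **95** (2002), 93–150.

[Ghy99] É. Ghys, *Laminations par surfaces de Riemann*, Dynamique et géométrie complexes, Panor. Synthèses 8, Soc. Math. France, 1999, 49–95.

[Kec95] A.S. Kechris, *Classical descriptive set theory*, Springer, 1995.

[KST99] A.S. Kechris, S. Solecki and S. Todorcevic, *Borel chromatic numbers*, Adv. Math. **141** (1999), 1–44.

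[Lei07] E. Leichtnam, *Scaling group flow and Lefschetz trace formula for laminated spaces with $p$-adic transversal*, Bull. Sci. Math. **131** (2007); arXiv:math/0603576.

[Lei08] E. Leichtnam, *On the analogy between arithmetic geometry and foliated spaces*, Rend. Mat. Appl. **28** (2008), 163–188.

[Lei14] E. Leichtnam, *On the analogy between $L$-functions and Atiyah–Bott–Lefschetz trace formulas for foliated spaces*, Rend. Mat. Appl. **35** (2014), 1–34.

[MS88] C.C. Moore and C. Schochet, *Global analysis on foliated spaces*, Springer, 1988.

[Ser60] J.-P. Serre, *Analogues kählériens de certaines conjectures de Weil*, Ann. of Math. **71** (1960), 392–394.

[SN70] L. Sario and M. Nakai, *Classification theory of Riemann surfaces*, Springer, 1970.
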